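\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\co}{Conv}
\DeclareMathOperator{\pro}{Proj}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\ct}{ct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\begin{document}

\title[Degenerations and mirror contractions]
{A short proof of Mavlyutov's theorem\\ on Calabi-Yau degenerations and mirror contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov associated to a Minkowski sum decomposition of a reflexive polytope a dual pair of nef-partitions. He showed that the Calabi-Yau complete intersections of one nef-partition degenerate to a hypersurface, while those of the other contract to a hypersurface in the mirror family. We derive all of this from one piecewise linear change of coordinates, using only textbook toric geometry. The argument also constructs the compatible crepant subdivisions needed for the contraction, and finds its image for all values of the coefficients.
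\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

In Batyrev's mirror construction \cite{b}, a family of Calabi-Yau hypersurfaces is encoded by a {\it reflexive polytope}. This is a lattice polytope $\Delta$ with $0$ in its interior whose dual $\Delta^*=\{y\mid\langle\Delta,y\rangle\ge-1\}$ is again a lattice polytope. The anticanonical hypersurfaces $Y_\Delta\subset X_\Delta$ and $Y_{\Delta^*}\subset X_{\Delta^*}$ in the two Fano toric varieties become mirror partners after crepant partial resolution. Borisov \cite{bo} extended the construction to complete intersections. A {\it nef-partition} is a decomposition $Q_0+\cdots+Q_k$ of a reflexive polytope into lattice polytopes containing $0$. Its {\it dual} has the summands $\{y\mid\langle Q_i,y\rangle\ge-\delta_{ij}\ \forall\,i\}$, for $j=0,\dots,k$.

Let $\Delta=\Delta_0+\cdots+\Delta_k$ be any decomposition of a reflexive polytope into lattice polytopes, not necessarily a nef-partition. The main theorem of Mavlyutov's paper \cite{m2} has three parts.
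\begin{itemize}
\item[(i)] A slice of the dual of the Cayley cone of $\Delta_0,\dots,\Delta_k$ is a reflexive polytope with a nef-partition $\hat\nabla_0+\cdots+\hat\nabla_k$, whose dual $\tilde\Delta_0+\cdots+\tilde\Delta_k$ is explicit \cite[Pr.~1.11, 1.13]{m2}.
\item[(ii)] The complete intersections of the first nef-partition degenerate to $Y_{\Delta^*}$, and the degeneration lifts to crepant partial resolutions \cite[Thm.~4.1, 4.2, Sec.~5]{m2}.
\item[(iii)] The resolved complete intersections of the second nef-partition contract to the hypersurfaces $g_0\cdots g_k=1$ in a crepant partial resolution of $X_\Delta$, where $g_i$ is a Laurent polynomial supported on $\Delta_i$ \cite[Thm.~5.1]{m2}.
\end{itemize}
This gives two geometric transitions with degeneration and contraction interchanged, as predicted by Morrison \cite{mor}. The correspondence of moduli spaces that should underlie them is left as a conjecture in \cite{m2}, and we do not address it.

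The proof of (i) in \cite{m2} passes through reflexive Gorenstein cones \cite{bb} (see also \cite{bn}) and Borisov's duality theorem. The proof of (ii) quotes the embedding theorems of Altmann \cite{a} and Mavlyutov \cite{m1}, of which Petracci \cite{p} has given a detailed account. In (iii), the existence of compatible subdivisions is stated without proof, and the image is found on the torus and then closed up.

We use none of these results. Instead we work in coordinates $(n,\beta_0,\dots,\beta_k)$ in which the dual Cayley cone is $\{\beta_i\ge0\ \forall\, i\}$. Then (i) amounts to two chains of equivalent inequalities, and (ii) to a comparison of bases of two free modules. For (iii) we cut a fan along the walls $\beta_i=0$. Near the complete intersection, the resulting toric variety has the equation $u_0\cdots u_k=s$, and the complete intersection is a graph $u_i=G_i$, where $s$ and the $G_i$ are functions on the base. So on this model it is {\it isomorphic} to the hypersurface $G_0\cdots G_k=s$, and the contraction is just the map induced by a further subdivision.

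Several ingredients are borrowed. The numbers $\beta_i$ occur in the proof of \cite[Pr.~1.6]{m2}, where they serve to find the generators of the dual cone, and we repeat that step. The freeness behind Lemma~\ref{l:free} is familiar in toric deformation theory. It is studied systematically by Altmann, Constantinescu and Filip \cite{acf}, and Bruns and R\"omer \cite{br} use related binomial sequences. Lifting a subdivision by an intersection fan is an idea of Fredrickson \cite{f}, who gave a criterion for crepancy when the projection has a kernel of rank one and checked it by computer in an example. On the torus, Theorem~\ref{t:graph} is the elimination carried out in \cite{m2}. Other transitions of this kind appear in \cite{dh}. Our contribution is to use the $\beta_i$ with both signs, which gives the dualities, the crepancy of the intersection fan and the description as a graph directly.

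The paper is arranged as follows. Section~\ref{s:comb} introduces the coordinates and proves (i). Section~\ref{s:toric} lists the standard facts that we use. Parts (ii) and (iii) are proved in Sections~\ref{s:deg} and~\ref{s:con}. Section~\ref{s:per} recovers the period identities of \cite[Sec.~6]{m2}.

\section{Combinatorics of the dual Cayley cone.}\label{s:comb}

Let $M$ and $N$ be dual lattices of rank $d$. The support function $h_Q=-\min\langle Q,\cdot\,\rangle$ of a polytope $Q$ is convex, and it is additive in $Q$. Let $\Delta_0,\dots,\Delta_k\subset M_\RR$, with $k\ge1$, be nonempty lattice polytopes with sum $\Delta$. For the moment $\Delta$ need not be reflexive or full-dimensional. Put $h_i=h_{\Delta_i}$ and $h=h_\Delta=\sum h_i$.

Let $\bar M=M\oplus\bigoplus_{i=0}^k\ZZ r_i$, with dual lattice $\bar N=N\oplus\bigoplus_{i=0}^k\ZZ r_i^*$. The {\it Cayley cone} $\bar\sigma\subset\bar M_\RR$ is generated by the polytopes $\Delta_i+r_i$. For $n\in N_\RR$ set $\bar n=n+\sum h_i(n)r_i^*$. A point $y=n+\sum\alpha_ir_i^*$ of $\bar N_\RR$ has a unique expression
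\begin{equation}\label{e:beta}
y=\bar n+\sum_{i=0}^k\beta_ir_i^*,\qquad
\beta_i=\beta_i(y)=\alpha_i-h_i(n)=\min\langle\Delta_i+r_i,y\rangle .
\end{equation}
Define $\deg y=\sum\alpha_i=h(n)+\sum\beta_i$. Since $h_i(N)\subset\ZZ$, we have
\begin{equation}\label{e:orthant}
y\in\bar N\iff n\in N\text{ and all }\beta_i\in\ZZ,\qquad
y\in\bar\sigma^\vee\iff\text{all }\beta_i\ge0 .
\end{equation}

The sublattice of $\bar M$ on which $r_0^*=\cdots=r_k^*$ is a copy of $M\oplus\ZZ$. Its real span meets $\bar\sigma$ in $\sigma=\RR_{\ge0}\cdot(\Delta,1)$, and the restriction of $y$ to it is $(n,\deg y)$. Write $z_i=\chi^{r_i^*}$.

\begin{lem}\label{l:free}
The restriction homomorphism $\CC[\bar\sigma^\vee\cap\bar N]\to\CC[\sigma^\vee\cap(N\oplus\ZZ)]$ is surjective, and its kernel is generated by the regular sequence $z_1-z_0,\dots,z_k-z_0$.
\end{lem}

\begin{proof}
By (\ref{e:orthant}), the source is a free $\CC[z_0,\dots,z_k]$-module with basis $\chi^{\bar n}$, $n\in N$. Since $\sigma^\vee=\{(n,a)\mid a\ge h(n)\}$, the target is a free $\CC[z]$-module with basis $\chi^{(n,h(n))}$, $n\in N$, where $z=\chi^{(0,1)}$. The homomorphism matches the two bases and sends every $z_i$ to $z$.
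\end{proof}

From now on $\Delta$ is reflexive. As $\Delta^*=\{h\le1\}$, we have $h(n)=1$ at each nonzero lattice point $n$ of $\Delta^*$. Consider the dual lattices
$$\tilde M=\bar M/\ZZ(r_0+\cdots+r_k),\qquad \tilde N=\{y\in\bar N\mid\deg y=0\}.$$
Let $e_i\in\tilde M$ be the image of $r_i$, so that $e_0+\cdots+e_k=0$, and let $e_i^*=r_i^*-r_0^*$ for $i\ge1$. Then $\tilde M=M\oplus\ZZ^k$ and $\tilde N=N\oplus\ZZ^k$, where the second summands have the dual bases $e_1,\dots,e_k$ and $e_1^*,\dots,e_k^*$. Define
$$P=\bar\sigma^\vee\cap\{\deg=1\},\qquad
\hat\nabla_j=P-r_j^*\subset\tilde N_\RR,\qquad
\tilde\Delta_i=\co(0,\Delta_i+e_i)\subset\tilde M_\RR,$$
and put $\hat\nabla=\sum\hat\nabla_j$ and $\tilde\Delta=\sum\tilde\Delta_i$. Thus $\hat\nabla=(k+1)P-\sum r_j^*$ is a translate of the slice of $\bar\sigma^\vee$ in degree $k+1$. By (\ref{e:beta}) and (\ref{e:orthant}),
\begin{equation}\label{e:psi}
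h_{\tilde\Delta_i}=\max(0,-\beta_i),\qquad
\hat\nabla_j=\{y\in\tilde N_\RR\mid h_{\tilde\Delta_i}(y)\le\delta_{ij}\ \forall\,i\}.
\end{equation}

\begin{thm}\label{t:nef}
The polytope $P$ is the convex hull of $r_0^*,\dots,r_k^*$ and the points $\bar v$, for the vertices $v$ of $\Delta^*$. The sums $\hat\nabla=\sum\hat\nabla_j$ and $\tilde\Delta=\sum\tilde\Delta_i$ are dual nef-partitions, and
$$\co(\tilde\Delta_0,\dots,\tilde\Delta_k)^*=\hat\nabla,\qquad
\tilde\Delta^*=\co(\hat\nabla_0,\dots,\hat\nabla_k).$$
\end{thm}

\begin{proof}
On the cone over a facet of $\Delta^*$ the function $h$ is linear. Hence so are its convex summands $h_i$, and so is the map $n\mapsto\bar n$. By (\ref{e:beta}) and (\ref{e:orthant}), the cone $\bar\sigma^\vee$ is therefore generated by the $\bar v$ and the $r_i^*$. These are lattice points of degree $1$, which proves the first assertion.

For $y\in\tilde N_\RR$ we have
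$$y\in(k+1)P-\textstyle\sum r_j^*\iff\text{all }\beta_i(y)\ge-1\iff y\in\co(\tilde\Delta_0,\dots,\tilde\Delta_k)^*.$$
Since $\co(\hat\nabla_0,\dots,\hat\nabla_k)=P-\co(r_0^*,\dots,r_k^*)$, we also have
\begin{align*}
y\in\co(\hat\nabla_0,\dots,\hat\nabla_k)
&\iff\text{all }\beta_i(y)+\lambda_i\ge0,\text{ for some }\lambda_i\ge0\text{ with sum }1\\
&\iff\textstyle\sum\max(0,-\beta_i(y))\le1\iff y\in\tilde\Delta^*.
\end{align*}
All four polytopes in these two identities are lattice polytopes containing $0$. A polytope with bounded dual has $0$ in its interior, so all four are reflexive. Finally, each $\hat\nabla_j$ and each $\tilde\Delta_i$ contains $0$, and (\ref{e:psi}) is the definition of the dual nef-partition.
\end{proof}

For $u\in\Delta^*$ the point $\bar u+(1-h(u))r_0^*$ lies in $P$. So the first assertion can be rewritten as
$$\hat\nabla_0=\co\Bigl(\Bigl\{u+\sum_{i=1}^kh_i(u)e_i^*\Bigm|u\in\Delta^*\Bigr\}\cup\{e_1^*,\dots,e_k^*\}\Bigr),$$
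and $\hat\nabla_j=\hat\nabla_0-e_j^*$ for $j\ge1$. These are the polytopes of \cite{m2}.

\section{Standard facts on toric varieties.}\label{s:toric}

We use the following textbook material; see \cite{cls}. For a fan $\Sigma$, the affine charts of $X_\Sigma$ are denoted by $U_\tau$, the primitive ray generators by $v_\rho$, and the homogeneous coordinates by $x_\rho$. We put $x^m=\prod x_\rho^{\langle m,v_\rho\rangle}$. A full-dimensional lattice polytope $Q$ has a normal fan $\Sigma_Q$, whose maximal cones are the domains of linearity of $h_Q$. Its toric variety $X_Q$ is $\pro$ of the semigroup ring of the cone over $Q$.

\smallskip
{\it Sections.} Let $Q$ be a lattice polytope such that $h_Q$ is linear on the cones of a complete fan $\Sigma$. Then $D_Q=\sum h_Q(v_\rho)D_\rho$ is a base point free Cartier divisor. Its sections are the Laurent polynomials $F$ supported on $Q$, and $\chi^m$ is written $x^m\prod x_\rho^{h_Q(v_\rho)}$ in homogeneous coordinates. If $w$ is a vertex of $Q$ with $h_Q=-\langle w,\cdot\,\rangle$ on $\tau$, then $\chi^{-w}F$ is the local equation of $F$ on $U_\tau$. Subdividing $\Sigma$ replaces the zero scheme of $F$ by its preimage.

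\smallskip
{\it Subdivisions.} For reflexive $Q$, a subdivision of $\Sigma_Q$ is {\it crepant} if all $v_\rho$ lie in $Q^*$. Then $h_Q(v_\rho)=1$, so $D_Q$ is anticanonical. A crepant subdivision is {\it maximal projective} if it is projective and simplicial and uses all nonzero lattice points of $Q^*$. Star subdivisions at these points refine any projective crepant subdivision to a maximal projective one \cite[Sec.~11.1]{cls}.

\smallskip
{\it Complete intersections.} Let $Q=Q_0+\cdots+Q_k$ be a nef-partition and $\Sigma$ a crepant subdivision of $\Sigma_Q$. The common zero scheme of sections of $D_{Q_0},\dots,D_{Q_k}$ is called a {\it nef Calabi-Yau complete intersection} when it has codimension $k+1$. By Bertini's theorem, a generic one is {\it nondegenerate}: its intersection with each torus orbit is transversal or empty. In particular, its part in the open torus is dense in it.

These complete intersections form a flat family over an open subset of the vector space of tuples of sections. Indeed, the universal zero scheme is a vector bundle over the Cohen-Macaulay variety $X_\Sigma$ \cite[Thm.~9.2.9]{cls}, and a morphism from a Cohen-Macaulay variety to a smooth variety is flat wherever its fibers have the expected dimension \cite[Thm.~23.1]{mat}. So each member $Y_0$ is a flat limit of nondegenerate members $Y$. We write $Y\rightsquigarrow Y_0$.

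\section{Degenerations to Calabi-Yau hypersurfaces.}\label{s:deg}

The cones $\sigma^\vee$ and $\bar\sigma^\vee$ are the cones over $\Delta^*$ and $P$, and each $\hat\nabla_j$ is a translate of $P$. Hence
$$X_{\Delta^*}=\pro\CC[\sigma^\vee\cap(N\oplus\ZZ)],\qquad X_{\hat\nabla}=\pro\CC[\bar\sigma^\vee\cap\bar N],$$
and multiplication by $z_j$ identifies the sections of $D_{\hat\nabla_j}$ with the elements of degree $1$ in the second ring.

\begin{thm}\label{t:deg}
Let $Y_{\Delta^*}\subset X_{\Delta^*}$ be the hypersurface defined by a nonzero $f=\sum_{n\in\Delta^*\cap N}a_n\chi^{(n,1)}$, and put $\bar f=a_0z_0+\sum_{n\ne0}a_n\chi^{\bar n}$. The inclusion $M\subset\tilde M$ induces a closed embedding $X_{\Delta^*}\hookrightarrow X_{\hat\nabla}$ with image $z_0=\cdots=z_k$. It identifies $Y_{\Delta^*}$ with the nef Calabi-Yau complete intersection
\begin{equation}\label{e:ci}
\bar f=z_1-z_0=\cdots=z_k-z_0=0 .
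\end{equation}
In particular, the nondegenerate complete intersections of the nef-partition $\hat\nabla_0+\cdots+\hat\nabla_k$ degenerate to $Y_{\Delta^*}$.
\end{thm}

\begin{proof}
The homomorphism of Lemma~\ref{l:free} is graded and sends $\bar f$ to $f$. Apply $\pro$, and note that $Y_{\Delta^*}$ has codimension $(d+k)-(d-1)=k+1$ in $X_{\hat\nabla}$.
\end{proof}

To pass to homogeneous coordinates and to resolutions, let $\Sigma'$ be any crepant subdivision of $\Sigma_{\hat\nabla}$, possibly the trivial one. By Theorem~\ref{t:nef}, a ray generator of $\Sigma'$ has the form $m+\sum t_ie_i$ with $t_i\ge0$, $\sum t_i\le1$ and $m\in\sum t_i\Delta_i$. Being a lattice point, it has $m\in M$ and $t_i-t_j\in\ZZ$. If all $t_i$ had the same value $t$, then $t<1$ and the point would lie in $t\Delta\cap M=\{0\}$. So some $t_i=1$, and the generator is $m+e_i$ with $m\in\Delta_i\cap M$.

The function $\langle m+r_i,\cdot\,\rangle$ is nonnegative on $P$ and equals $\delta_{ij}$ at $r_j^*$. Since $k\ge1$, its minimum on $P$ is $0$, so
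\begin{equation}\label{e:delta}
h_{\hat\nabla_j}(m+e_i)=\delta_{ij}.
\end{equation}
In homogeneous coordinates, therefore,
$$z_j=\prod_{v_\rho\in\Delta_j+e_j}x_\rho,\qquad
\bar f=\sum_{n\in\Delta^*\cap N}a_nx^{\,n+\sum_{i=1}^kh_i(n)e_i^*}\prod_{v_\rho\in\Delta_0+e_0}x_\rho ,$$
and (\ref{e:ci}) becomes the system of \cite[Thm.~4.2]{m2}. The degeneration lifts to $X_{\Sigma'}$ by applying Lemma~\ref{l:free} chart by chart.

\begin{thm}\label{t:lift}
The cones $\kappa\cap M_\RR$, for $\kappa\in\Sigma'$, form a crepant subdivision $\Sigma'_{\Delta^*}$ of $\Sigma_{\Delta^*}$. The morphism $X_{\Sigma'_{\Delta^*}}\to X_{\Sigma'}$ is a closed embedding, which identifies the preimage $Y'_{\Delta^*}$ of $Y_{\Delta^*}$ with the complete intersection $(\ref{e:ci})$ in $X_{\Sigma'}$.
\end{thm}

\begin{proof}
The polytope $\hat\nabla_0$ projects onto $\Delta^*$, so $h_{\hat\nabla_0}$ restricts to $h_{\Delta^*}$ on $M_\RR$. Thus $\Sigma'_{\Delta^*}$ refines $\Sigma_{\Delta^*}$. A cone $\kappa\in\Sigma'$ is generated by sets $F_i+e_i$, where the $F_i\subset\Delta_i$ are lattice polytopes, possibly empty. Then $\kappa\cap M_\RR$ is generated by $F_0+\cdots+F_k\subset\Delta$, which proves crepancy.

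On $U_\kappa$ the local equation of $z_j$ is $\chi^{\epsilon_j}$, where $\epsilon_j=r_j^*-w$ for a vertex $w$ of $P$ depending only on $\kappa$. By (\ref{e:delta}) we have $\langle F_i+e_i,\epsilon_j\rangle=\delta_{ij}$. The sublattice of $\tilde M$ on which $\epsilon_0=\cdots=\epsilon_k$ is $M$.

If no $F_i$ is empty, then $(\epsilon_0,\dots,\epsilon_k):\tilde M\to\ZZ^{k+1}$ is surjective. A splitting exhibits $\kappa$ as a Cayley cone, with the $\epsilon_j$ in the role of the $r_j^*$. By Lemma~\ref{l:free}, the equations $z_0=\cdots=z_k$ cut out $U_{\kappa\cap M_\RR}$ in $U_\kappa$.

If some $F_j$ is empty, then $\kappa\cap M_\RR=\{0\}$ and $z_j$ has no zeros on $U_\kappa$. The equations then force $z_0\cdots z_k=\prod x_\rho\ne0$. So their zero scheme lies in the torus, where it is $\spe\CC[N]=U_{\kappa\cap M_\RR}$.

This proves the embedding, and $\bar f$ restricts to the pullback of $f$ by Theorem~\ref{t:deg}.
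\end{proof}

Take $\Sigma'$ maximal projective. Then $\Sigma'_{\Delta^*}$ is projective and crepant, so it has a maximal projective refinement. For generic $f$, let $Y''_{\Delta^*}$ be the preimage of $Y_{\Delta^*}$ for this refinement. With $Y'_{\hat\nabla_0,\dots,\hat\nabla_k}\subset X_{\Sigma'}$ a nondegenerate complete intersection, we obtain the first geometric transition:
$$Y'_{\hat\nabla_0,\dots,\hat\nabla_k}\rightsquigarrow Y'_{\Delta^*}\leftarrow Y''_{\Delta^*}.$$

\section{Mirror contractions.}\label{s:con}

Let $\Sigma$ be a crepant subdivision of $\Sigma_\Delta$, and let $p:\tilde N_\RR\to N_\RR$ be the projection. Let $\Theta$ be the fan of all cones $\kappa\cap p^{-1}(\tau)$ with $\kappa\in\Sigma_{\tilde\Delta}$ and $\tau\in\Sigma$. A subdivision of $\Sigma_{\tilde\Delta}$ maps to $\Sigma$ under $p$ exactly when it refines $\Theta$.

The $\beta_i$ are linear on $p^{-1}(\tau)$, and $h_{\tilde\Delta}=\sum\max(0,-\beta_i)$. So $\Theta$ is obtained by cutting each $p^{-1}(\tau)$ along the hyperplanes $\beta_i=0$. That is, it consists of the faces of the cones
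$$\theta(\tau,I)=\{y\in p^{-1}(\tau)\mid\beta_i(y)\le0\text{ for }i\in I,\ \ \beta_j(y)\ge0\text{ for }j\notin I\},$$
where $\tau\in\Sigma$ is maximal and $I\subset\{0,\dots,k\}$.

\begin{lem}\label{l:theta}
The cone $\theta(\tau,I)$ is generated by the points $\bar v-r_i^*$ and $r_j^*-r_i^*$, where $v$ is a ray generator of $\tau$, $i\in I$ and $j\notin I$. The subdivision $\Theta$ of $\Sigma_{\tilde\Delta}$ is crepant, and it is projective if $\Sigma$ is.
\end{lem}

\begin{proof}
By (\ref{e:beta}), $\theta(\tau,I)$ is the degree zero part of the cone generated by the $\bar v$ and $r_j^*$, of degree $1$, and the $-r_i^*$, of degree $-1$. It is therefore generated by the sums of one generator of each degree. These sums are lattice points of $P-r_i^*=\hat\nabla_i\subset\tilde\Delta^*$. If $\Sigma=\Sigma_Q$ for a polytope $Q\subset M_\RR$, then $\Theta=\Sigma_{Q+\tilde\Delta}$.
\end{proof}

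Let $g_i=\sum_{m\in\Delta_i\cap M}a_{i,m}\chi^m$, with arbitrary $a_{i,m}\in\CC$. Let $Z\subset X_\Theta$ be the common zero scheme of the sections $1-\chi^{e_i}g_i$ of $D_{\tilde\Delta_i}$, for $i=0,\dots,k$. Let $Y'_\Delta\subset X_\Sigma$ be the zero scheme of the section $1-g_0\cdots g_k$ of $D_\Delta$.

\begin{thm}\label{t:graph}
The toric morphism $X_\Theta\to X_\Sigma$ maps $Z$ isomorphically onto $Y'_\Delta$.
\end{thm}

\begin{proof}
Fix a maximal cone $\tau\in\Sigma$ and vertices $m_i\in\Delta_i$ with $h_i=-\langle m_i,\cdot\,\rangle$ on $\tau$. Then $\beta_i=\langle m_i+e_i,\cdot\,\rangle$ on $p^{-1}(\tau)$. Put $A=\CC[\tau^\vee\cap M]$ and
$$u_i=\chi^{-m_i-e_i},\qquad G_i=\chi^{-m_i}g_i\in A,\qquad s=u_0\cdots u_k=\chi^{-m_0-\cdots-m_k}\in A .$$
The local equation of $Y'_\Delta$ on $U_\tau$ is $s-G_0\cdots G_k$. The charts of the cones $\theta(\tau,I)$ cover the preimage of $U_\tau$. By (\ref{e:psi}), the local equations of $Z$ on such a chart are
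$$u_i=G_i\quad(i\in I),\qquad u_j^{-1}G_j=1\quad(j\notin I).$$
So the regular functions $u_j^{-1}$, $j\notin I$, do not vanish on $Z$. Inverting them gives the chart of the face where $\beta_j=0$ for all $j\notin I$, and this is also a face of $\theta=\theta(\tau,\{0,\dots,k\})$. Hence the whole part of $Z$ over $U_\tau$ lies in $U_\theta$.

Every monomial of $\CC[\tilde M]$ is uniquely $\chi^mu^b$, with $m\in M$, $b\in\ZZ^{k+1}$ and $\min b_i=0$. Its exponent takes the value $\langle m,v\rangle+b_i$ on the generator $\bar v-r_i^*$ of $\theta$. So the monomial is regular on $U_\theta$ if and only if $m\in\tau^\vee$. Thus the $u^b$ with $\min b_i=0$ form an $A$-basis of $\CC[U_\theta]$. They also span the polynomial ring over $A$ modulo the relation $u_0\cdots u_k=s$, whence
$$\CC[U_\theta]=A[u_0,\dots,u_k]/(u_0\cdots u_k-s).$$
Imposing $u_i=G_i$ for all $i$ leaves $A/(G_0\cdots G_k-s)$.
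\end{proof}

\begin{thm}\label{t:con}
Let $\Sigma$ be any maximal projective subdivision of $\Sigma_\Delta$. There is a maximal projective subdivision $\tilde\Sigma$ of $\Sigma_{\tilde\Delta}$ which maps to $\Sigma$ under $p$. For every such $\tilde\Sigma$ and all $a_{i,m}\in\CC$, the morphism $X_{\tilde\Sigma}\to X_\Sigma$ maps the subscheme $Y'_{\tilde\Delta_0,\dots,\tilde\Delta_k}$ given by
$$\Bigl(1-\sum_{m\in\Delta_i\cap M}a_{i,m}x^{m+e_i}\Bigr)\prod_{v_\rho\in\hat\nabla_i}x_\rho=0,\qquad i=0,\dots,k,$$
onto the subscheme $Y'_\Delta$ given by
$$\Bigl(1-\prod_{i=0}^k\sum_{m\in\Delta_i\cap M}a_{i,m}x^m\Bigr)\prod_{v_\rho\in\Delta^*}x_\rho=0 .$$
For generic coefficients, this is a birational contraction of a nondegenerate Calabi-Yau complete intersection onto a nef Calabi-Yau hypersurface.
\end{thm}

\begin{proof}
By Lemma~\ref{l:theta}, $\Theta$ has a maximal projective refinement, and these refinements are exactly the fans $\tilde\Sigma$ in question. For a ray of $\tilde\Sigma$, the numbers $h_{\tilde\Delta_i}(v_\rho)$ are nonnegative integers with sum $1$. By (\ref{e:psi}), the $i$th one equals $1$ exactly when $v_\rho\in\hat\nabla_i$. So the first system consists of the sections $1-\chi^{e_i}g_i$, and $Y'_{\tilde\Delta_0,\dots,\tilde\Delta_k}$ is the preimage of $Z$ under $X_{\tilde\Sigma}\to X_\Theta$. This morphism is surjective, so Theorem~\ref{t:graph} gives the image.

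The same morphism is an isomorphism over the torus. For generic coefficients the torus part of $Y'_{\tilde\Delta_0,\dots,\tilde\Delta_k}$ is dense, so the surjection onto $Z\simeq Y'_\Delta$ is birational.
\end{proof}

The anticanonical hypersurface $Y'_\Delta$ is a flat limit of nondegenerate ones $Y''_\Delta\subset X_\Sigma$. This gives the second geometric transition,
$$Y''_\Delta\rightsquigarrow Y'_\Delta\leftarrow Y'_{\tilde\Delta_0,\dots,\tilde\Delta_k},$$
and completes the proof of (i)--(iii).

\section{Degenerations of the main periods.}\label{s:per}

Write the equations of a Calabi-Yau complete intersection on the torus as $1-q_i=0$, with $q_i$ supported on the $i$th polytope of the nef-partition. The hypergeometric series of its main period \cite{bs} is obtained by expanding $\prod(1-q_i)^{-1}$ in geometric series and taking the coefficient of $\chi^0$. We denote this coefficient by $\ct$. For $a_0\ne0$, the equation of $Y_{\Delta^*}$ is $1-q=0$, and the equations (\ref{e:ci}) are $1-\bar q=0$ and $1-\chi^{-e_i^*}=0$ for $i\ge1$, where
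$$q=-\sum_{n\ne0}\frac{a_n}{a_0}\chi^n,\qquad \bar q=-\sum_{n\ne0}\frac{a_n}{a_0}\chi^{\bar n-r_0^*}.$$
The following identities are those of \cite[Sec.~6]{m2}. They say that in both transitions the series of the degenerating family specializes to the series of the other end.

\begin{pr}
As power series in the $a_{i,m}$ and in the $a_n/a_0$, respectively,
$$\ct\prod_{i=0}^k\frac1{1-\chi^{e_i}g_i}=\ct\frac1{1-g_0\cdots g_k},\qquad
\ct\Bigl(\frac1{1-\bar q}\prod_{i=1}^k\frac1{1-\chi^{-e_i^*}}\Bigr)=\ct\frac1{1-q}.$$
\end{pr}

\begin{proof}
The product $\prod(\chi^{e_i}g_i)^{l_i}$ has no constant term unless all $l_i$ have the same value $l$, and then it equals $(g_0\cdots g_k)^l$. This is the first identity.

A term of $\bar q^{\,l}$ has the exponent $\sum_tn_t+\sum_{i\ge1}c_ie_i^*$, where $n_1,\dots,n_l$ are nonzero lattice points of $\Delta^*$ and $c_i=\sum_th_i(n_t)$. It can contribute only if $\sum n_t=0$, that is, if the corresponding term of $q^l$ is constant. In that case $c_i\ge h_i(0)=0$ by convexity. So exactly one term of $\prod(1-\chi^{-e_i^*})^{-1}$ cancels the exponent, and that term has coefficient $1$.
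\end{proof}

\end{document}
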